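\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bx}{Box}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\oM{\overline{M}}
\def\oN{\overline{N}}
\def\oT{\overline{\mathbb T}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Mirror duality for quasi-smooth complete intersections]
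{Mirror duality of stringy Hodge numbers for quasi-smooth
Calabi-Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partition of the boundary of a complete simplicial toric variety
determines a family of complete intersections $X$ and a
non-degenerate complete intersection $Z^\vee$ in the dual torus.
Assuming the $IP$-property, we construct a Calabi-Yau
compactification $X^\vee$ of $Z^\vee$ and compute its stringy
$E$-function. For quasi-smooth $X$ we prove that
$h^{p,q}_{\rm str}(X^\vee)=h^{\dim X-p,q}_{\rm orb}(X)$, and we express
these numbers by a mirror symmetric sum over regular faces. The
codimension is arbitrary, no nef or Gorenstein condition is imposed on
either ambient space, and $X^\vee$ is not assumed to be quasi-smooth.
The case of hypersurfaces in weighted projective spaces is a theorem
of Batyrev.
\end{abstract}

\maketitle

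\section{Introduction}

By a Calabi-Yau variety we mean a normal complete complex variety $X$
with canonical Gorenstein singularities and trivial canonical sheaf.
As is usual for complete intersections, we allow $X$ to be
disconnected or empty, and we put no condition on $h^i(X,\cO_X)$ (but
see Remark \ref{strict}). Let $\rho:Y\to X$ be a resolution whose
exceptional locus lies in a simple normal crossing divisor
$\bigcup_i D_i$, and write $K_Y=\rho^*K_X+\sum_i a_iD_i$. Let
$D_J^\circ$ be the set of points lying on $D_i$ exactly for $i\in J$,
and let $E(\,\cdot\,;u,v)$ denote the Hodge-Deligne polynomial.

\begin{dfn} \cite{Bat98}
The {\em stringy $E$-function} of $X$ is
\[ E_{\rm str}(X;u,v):=\sum_J E(D_J^\circ;u,v)
\prod_{j\in J}\frac{uv-1}{(uv)^{a_j+1}-1}. \]
When it is a polynomial, its coefficient of $u^pv^q$ is denoted by
$(-1)^{p+q}h^{p,q}_{\rm str}(X)$.
\end{dfn}

A mirror pair $(X,X^\vee)$ should satisfy
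\begin{equation}\label{test}
E_{\rm str}(X^\vee;u,v)=(-u)^{\dim X}E_{\rm str}(X;u^{-1},v).
\end{equation}
For a weight vector $\overline w$ with $IP$-property, Batyrev and
Schaller \cite{BS20} considered a Calabi-Yau compactification $X^\vee$
of a non-degenerate hypersurface whose Newton polytope is spanned by
the ray generators of $\P(\overline w)$. Batyrev
\cite[Theorem 1.2]{Bat20} computed $E_{\rm str}(X^\vee)$ and proved
\eqref{test} when $X\subset\P(\overline w)$ is a quasi-smooth
anticanonical hypersurface. We extend both statements to every
codimension and every complete simplicial toric variety.

Let $M,N$ be dual lattices of rank $d$. Let $\Sigma$ be a complete
simplicial fan in $N_\R$ with primitive ray generators $v_i$
$(i\in I)$, and let $z_i$ be the Cox coordinates on the toric variety
$\P_\Sigma$. Fix a partition $I=I_1\sqcup\dots\sqcup I_r$ and lattice
polytopes $\Delta_j\subset M_\R$, $\nabla_j\subset N_\R$
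$(1\le j\le r)$ such that
\begin{equation}\label{data}
0\in\Delta_j,\qquad \{0\}\cup\{v_i: i\in I_j\}\subset\nabla_j,\qquad
\la\Delta_j,\nabla_k\ra\ge-\delta_{jk}.
\end{equation}
The {\em standard choice} is to take the $\nabla_j$ as small and the
$\Delta_j$ as large as possible. Laurent polynomials
$f_j=\sum_{m\in\Delta_j\cap M}c_{j,m}{\bf t}^m$ define a subvariety
$X\subset\P_\Sigma$ by the equations
\begin{equation}\label{eqs}
\bar f_j:=\prod_{i\in I_j}z_i\cdot\sum_{m\in\Delta_j\cap M}c_{j,m}
\prod_{i\in I}z_i^{\la m,v_i\ra}=0\qquad(1\le j\le r).
\end{equation}
For the standard choice, $\bar f_j$ is an arbitrary polynomial of the
same degree as $\prod_{i\in I_j}z_i$. Each maximal cone
$\sigma\in\Sigma$ gives an orbifold chart $\C^d$, obtained by setting
$z_i=1$ for $v_i\notin\sigma$. We call $X$ {\em quasi-smooth} if in
each chart $d\bar f_1,\dots,d\bar f_r$ are linearly independent at all
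solutions of \eqref{eqs}. The equations then define a smooth
Deligne-Mumford stack, and we denote the $E$-polynomial of its
Chen-Ruan cohomology by
$E_{\rm orb}(X;u,v)=\sum(-1)^{p+q}h^{p,q}_{\rm orb}(X)u^pv^q$.

We say that the data \eqref{data} have the {\em $IP$-property} if $0$
is an interior point of $\Delta_1+\dots+\Delta_r$. For hypersurfaces
in $\P(\overline w)$ and the standard choice this is the $IP$-property
of $\overline w$.

Our formulas use the dual lattices $\oM=M\oplus\Z^r$ and
$\oN=N\oplus\Z^r$, both graded by the sum of the last $r$ coordinates.
With $e_1,\dots,e_r$ the standard basis of $\Z^r$, put
\begin{equation}\label{cayley}
A:=\bigcup_j\,(\Delta_j\cap M)\times\{e_j\},\qquad
B:=\bigcup_j\,(\nabla_j\cap N)\times\{e_j\}.
\end{equation}
Let $K_A$, $K_B$ be the cones spanned by these sets. Then
$K_A\subseteq K_B^\vee$, and the inclusion is usually strict. For a
face $G\preceq K_B$ put $G^*:=K_B^\vee\cap G^\perp$. A pair of faces
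$F\preceq K_A$, $G\preceq K_B$ is called {\em regular} if
$\la F,G\ra=0$ and $\dim F+\dim G={\rm rank}\,\oM$.

Let $C$ be a rational cone such that $\deg$ is positive on
$C\setminus\{0\}$. Denote by $g(F,C;t)$ Stanley's $g$-polynomial of
the interval $[F,C]$ of faces, with the convention that its linear
coefficient is the number of atoms minus the rank. Define $h$, and then
$\ell$ recursively, by
\begin{equation}\label{hl}
h(C;t):=(1-t)^{\dim C}\sum_{m\in C}t^{\deg m}
=\sum_{F\preceq C}\ell(F;t)\,g(F,C;t),
\end{equation}
where $m$ runs over lattice points. Finally, put
\[ \Vol(C;t):=\sum_{F\preceq C}t^{-\dim F}\ell(F;t^2)\,g(F,C;1). \]
If $C$ is the cone over a lattice polytope in degree one, then $\ell$
is the polynomial $\widetilde S$ of \cite{BM03}, and $\Vol(C;1)$ is
the normalized volume of the polytope. In general $h$ and $\ell$ are
rational functions.

\begin{theorem}\label{main}
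Assume that the data \eqref{data} have the $IP$-property. Let
$Z^\vee\subset{\rm Spec}\,\C[N]$ be a non-degenerate complete
intersection with Newton polytopes $\nabla_1,\dots,\nabla_r$.

{\rm (a)} $Z^\vee$ has a projective Calabi-Yau compactification
$X^\vee$, and
\[ E_{\rm str}(X^\vee;u,v)=\frac1{(uv)^r}\sum_{G\preceq K_B}
(-v)^{\dim G}\,\ell(G;u/v)\,\ell(G^*;uv). \]

{\rm (b)} If the equations \eqref{eqs} define a quasi-smooth
$X\subset\P_\Sigma$, then $E_{\rm str}(X^\vee)$ is a polynomial and
\[ E_{\rm str}(X^\vee;u,v)=(-u)^{d-r}E_{\rm orb}(X;u^{-1},v). \]
Thus $h^{p,q}_{\rm str}(X^\vee)=h^{d-r-p,q}_{\rm orb}(X)$ for all
$p,q$.

{\rm (c)} Under the assumption of {\rm (b)},
\[ E_{\rm orb}(X;xy,x/y)=x^{d-r}\sum_{(F,G)\ {\rm regular}}
(-1)^{\dim F}\Vol(F;y)\Vol(G;x). \]
\end{theorem}

In the two most familiar situations the $IP$-property follows from
quasi-smoothness.

\begin{coro}\label{cor}
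All conclusions of Theorem \ref{main} hold for

{\rm (i)} every quasi-smooth anticanonical hypersurface in a complete
simplicial toric variety of dimension $d\ge2$;

{\rm (ii)} every nonempty quasi-smooth complete intersection of
codimension $r\ge2$ in a well-formed $\P(w_0,\dots,w_d)$ whose degrees
$d_j=\sum_{i\in I_j}w_i$ differ from all the weights.
\end{coro}

Examples \ref{exqs}--\ref{expart} show that neither quasi-smoothness,
nor the $IP$-property, nor the existence of a partition can be omitted
from Theorem \ref{main}(b).

\begin{rem}
Take $r=1$, $\P_\Sigma=\P(\overline w)$ and the standard choice, and
put $w=\sum w_i$, $q_i=w_i/w$. Then $K_B$ is simplicial. In the
notation of \cite{Bat20}, the face $G$ spanned by the $(v_i,1)$ with
$i\in J$ has $\ell(G;t)=\sum_l t^{{\rm age}(l)}$, where $l\in\Z/w\Z$
runs over the elements with $J=\{i: lq_i\notin\Z\}$. Formula
\eqref{inv} below gives
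\[ \ell(G^*;t)=\Big[\prod_{i\notin J}
\frac{t^{q_i}-t}{1-t^{q_i}}\Big]_{int}. \]
So (a) and (b) specialize to \cite[Theorem 1.2]{Bat20}.
\end{rem}

\begin{rem}
The case $K_A=K_B^\vee$ of (b) is the theorem of Batyrev and Borisov
\cite{BB96}, and (a) is then the formula of Borisov and Mavlyutov
\cite{BM03}. The Berglund-H\"ubsch-Krawitz case is due to Chiodo and
Ruan \cite{CR11} and to Borisov \cite{Bor13}, who also proposed pairs
of cones $K_A\subseteq K_B^\vee$ as a common framework. Dual families
of complete intersections in $\Q$-Fano toric varieties were
constructed by Mavlyutov \cite{Mav11} and by Artebani, Comparin and
Guilbot \cite{ACG16,ACG26}. Theorem \ref{main} proves \eqref{test} for
the good pairs of \cite{ACG26} as soon as one of the two families is
quasi-smooth; one passes to a simplicial refinement without new rays.
It also applies beyond good pairs (Example \ref{ex35}).

Harder and Lee \cite{HL24} proved a duality of irregular Hodge numbers
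for Clarke dual Landau-Ginzburg orbifolds under a convexity
assumption; see also \cite{Wan26}. Through the Cayley trick, this
compares the orbifold Hodge numbers of $X$ and $X^\vee$ when both
partitions are nef and both complete intersections are quasi-smooth.
Of these four conditions we keep only the quasi-smoothness of $X$. Our
proof does not use \cite{HL24}.
\end{rem}

\begin{rem}
Regular faces were introduced by Mavlyutov, who hoped that they would
give a mirror symmetric formula for the stringy Euler number (see
\cite[Section 1]{Bat17}). Batyrev showed that no such formula holds
without further assumptions, and he found one under a condition on the
singular facets \cite[Sections 5, 6]{Bat17}. Part (c) is such a
formula for all quasi-smooth $X$, and for all Hodge numbers.
\end{rem}

In Sections 2 and 3 we write both stringy $E$-functions as sums over
the lattice points of a cone. In Section 4 a fixed point argument
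turns the quasi-smoothness of $X$ into a condition on the boundaries
of both $K_A$ and $K_B$. In Section 5 this condition reduces each of
the two sums to the sum over regular pairs.

\section{$E$-polynomials and Ehrhart series of cones}

We write $L=uv$. Infinite series in $L^{-1}$ will converge absolutely
for $|L|>1$, and we identify them with rational functions. Let
$g^*(F,C;t)$ be the $g$-polynomial of the poset opposite to $[F,C]$.
Stanley's inversion formula \cite[Section 8]{Sta92} and his
reciprocity theorem for rational cones give
\begin{align}
\ell(C;t)&=\sum_{F\preceq C}(-1)^{\dim C-\dim F}h(F;t)\,g^*(F,C;t),
\label{inv}\\
h(C;L)&=(L-1)^{\dim C}\sum_{m\in C^\circ}L^{-\deg m},\label{rec}
\end{align}
where $m$ runs over the lattice points in the relative interior
$C^\circ$.

For a regular function $W$ on a variety $U$ put
\[ [U,W]:=E(W^{-1}(0))-E(W^{-1}(1)). \]

\begin{lemma}\label{elim}
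Let $w_0,\dots,w_k$ be regular functions on $U$, let
$U_0=\{w_1=\dots=w_k=0\}$, and let $p_1,\dots,p_k$ be the coordinates
on $\C^k$. Then
\[ \sum_{\kappa\in\Z^k_{\ge0}}L^{-\kappa_1-\dots-\kappa_k}
\Big[U\times(\C^*)^k,\ w_0+\sum_{j:\,\kappa_j=0}p_jw_j\Big]
=L^k\,[U_0,w_0]. \]
\end{lemma}

\begin{proof}
We have $(L-1)\sum_{i>0}L^{-i}=1$. So the terms with a given set
$\{j:\kappa_j>0\}$ add up to the contribution to
$[U\times\C^k,w_0+\sum p_jw_j]$ of the stratum on which exactly these
$p_j$ vanish. Over $U\setminus U_0$ both level sets of
$w_0+\sum p_jw_j$ are Zariski locally trivial $\C^{k-1}$-bundles, and
their contributions cancel.
\end{proof}

\begin{dfn}
Let $\oM,\oN$ be dual lattices of rank $n\ge2$. An {\em $IP$-pair}
consists of finite sets $A\subset\oM$, $B\subset\oN$, spanning cones
$K_A$, $K_B$, and of lattice points $\alpha$ and $\beta$ in the
interiors of $K_A$ and $K_B$, such that
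\[ \la a,b\ra\ge0,\qquad \la a,\beta\ra=\la\alpha,b\ra=1
\qquad(a\in A,\ b\in B). \]
We grade $\oM$ by $\beta$ and $\oN$ by $\alpha$.
\end{dfn}

This notion is symmetric in $A$ and $B$. Fix an $IP$-pair and a
Laurent polynomial $W=\sum_{a\in A}c_a{\bf t}^a$ on
$\oT={\rm Spec}\,\C[\oM]$. For a subset $F\subseteq\oM_\R$ let $W_F$
be the sum of the terms with $a\in F$. We assume that $W$ is
{\em non-degenerate}: for each nonzero face $F\preceq K_A$ the function
$W_F$ has no critical point on $\oT$. This holds for general
coefficients.

\begin{theorem}\label{BM}
{\rm (\cite[Section 3]{BB96}, \cite[Section 5]{BM03})}
For a face $F\preceq K_A$ of dimension $k$ one has
$[\oT,W_F]=(L-1)^{n-k}e(F)$, where
\[ e(F):=(-1)^k\sum_{F'\preceq F}v^{\dim F'}\ell(F';u/v)\,g(F',F;L). \]
\end{theorem}

For $k>0$ the cited result reads $L\cdot E(Z_F)=(L-1)^{k-1}+e(F)$,
where $Z_F\subset(\C^*)^{k-1}$ is a non-degenerate hypersurface with
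Newton polytope $\conv(A\cap F)$. The two forms agree because $W_F$ is
homogeneous of degree one. Since $E$-polynomials are symmetric in $u$
and $v$, we get
\begin{equation}\label{sym}
e(F)|_{u=y,\,v=1/y}=(-1)^{\dim F}\Vol(F;y),\qquad
\Vol(F;y)=\Vol(F;1/y).
\end{equation}

\begin{prop}\label{EA}
The series
\begin{equation}\label{series}
\cE_A(u,v):=\sum_{\eta\in K_A^\vee\cap\oN}L^{-\deg\eta}\,
[\oT,W_{\eta^\perp}]
\end{equation}
does not depend on $W$. With $F^*=K_A^\vee\cap F^\perp$, one has
\[ \cE_A=\sum_{F\preceq K_A}e(F)\,h(F^*;L)
=\sum_{F\preceq K_A}(-v)^{\dim F}\ell(F;u/v)\,\ell(F^*;L). \]
\end{prop}

\begin{proof}
For $\eta$ in the relative interior of $F^*$ we have
$W_{\eta^\perp}=W_F$. So the first equality follows from \eqref{rec}
and Theorem \ref{BM}. For the second, insert the definition of $e(F)$
and apply \eqref{inv} to the cone $F'^*$. Note that $[F^*,F'^*]$ is
opposite to $[F',F]$.
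\end{proof}

\section{Stringy $E$-functions of Calabi-Yau complete intersections}

Consider data \eqref{data} with the $IP$-property. The sum
$\sum\nabla_j$ contains all $v_i$, so it also has $0$ in its interior.
The slices of $K_A$ and $K_B$ over $(1,\dots,1)\in\R^r$ are
$\sum\Delta_j$ and $\sum\nabla_j$. Hence the sets \eqref{cayley} form
an $IP$-pair with $n=d+r$, in which $\alpha$ and $\beta$ are both
given by $(0,e_1+\dots+e_r)$.

For $\nu\in N$ put
\[ \varphi_j(\nu):=-\min_{m\in\Delta_j}\la m,\nu\ra,\qquad
\varphi:=\varphi_1+\dots+\varphi_r. \]
The $IP$-property means that $\varphi(\nu)\ge1$ for $\nu\ne0$. Let
$f_j^\nu$ be the part of $f_j$ supported on the face of $\Delta_j$
where the minimum is attained. The complete intersection
$Z=\{f_1=\dots=f_r=0\}$ in ${\mathbb T}={\rm Spec}\,\C[M]$ is called
{\em non-degenerate} if $W=\sum p_jf_j$ is non-degenerate.
Equivalently, for all $\nu$, every nonempty subfamily of
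$f_1^\nu,\dots,f_r^\nu$ has independent differentials at its common
zeros in $\mathbb T$.

The next statement extends the hypersurface results
\cite[Theorem 1]{ACG16} and \cite[Section 4]{Bat17}. It needs no
quasi-smoothness.

\begin{prop}\label{CY}
If $Z$ is non-degenerate, then the equations \eqref{eqs} define a
Calabi-Yau variety $X$ in which $Z$ is dense, and
$E_{\rm str}(X)=L^{-r}\cE_A$.
\end{prop}

\begin{proof}
Let $U=\C^d$ be the chart of a maximal cone $\sigma$. It is the toric
variety of $\sigma$ with respect to the sublattice $N'$ spanned by the
$v_i\in\sigma$. Let $Y\subset U$ be the subscheme defined by
\eqref{eqs}. The corresponding open part of $X$ is $Y/\Gamma$, where
$\Gamma=N/N'$.

Choose a projective toric resolution $\pi:\widehat U\to U$ on whose
cones all $\varphi_j$ are linear. Write
${\rm div}(\pi^*\bar f_j)=Y_j+C_j$, where $Y_j$ is the closure of
$\{f_j=0\}$ and $C_j\ge0$ is a toric divisor. Then $-C_j\sim Y_j$ is
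globally generated. By non-degeneracy, $\widehat Y=\bigcap Y_j$ is
smooth of codimension $r$ and transversal to all orbits. Along the
toric divisor with primitive vector $\nu=\sum\nu_iv_i\in N'$, the
divisor $K_{\widehat U/U}-\sum C_j$ has coefficient
\[ \sum_i\nu_i-1-\sum_j\Big(\sum_{i\in I_j}\nu_i-\varphi_j(\nu)\Big)
=\varphi(\nu)-1\ge0. \]
So for $C_J=\sum_{j\in J}C_j$, where $J\subseteq\{1,\dots,r\}$, the
divisor $K_{\widehat U/U}-C_J$ is effective and exceptional. Together
with the relative Kawamata-Viehweg vanishing theorem, this gives
$R\pi_*\omega_{\widehat U}(-C_J)=\omega_U$.

The Koszul complex of the $\pi^*\bar f_j$, with terms
$\omega_{\widehat U}(-C_J)$ in degrees $|J|-r$, is a resolution of
$\omega_{\widehat Y}$. Hence $R\pi_*\omega_{\widehat Y}$ is the Koszul
complex of the $\bar f_j$ on $\omega_U$. In particular,
$\pi_*\omega_{\widehat Y}$ is a free $\cO_Y$-module generated by the
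form
\[ \omega=\Res\frac{d\log t_1\wedge\dots\wedge d\log t_d}
{f_1\cdots f_r}. \]
Thus the composition
$\cO_Y\to\pi_*\cO_{\widehat Y}\xrightarrow{\ \omega\ }
\pi_*\omega_{\widehat Y}$ is bijective. Its second arrow is injective,
so $\cO_Y=\pi_*\cO_{\widehat Y}$. Therefore $Y$ is normal and its
intersection with the torus is dense. It is a complete intersection,
and $\omega$ generates its canonical sheaf.

The group $\Gamma$ acts freely on the torus and preserves $\omega$.
Suppose that $\omega$ has order $k$ along a prime divisor of
$Y/\Gamma$ with ramification index $e$. Then $e(k+1)-1=0$, so $e=1$
and $k=0$. Hence $X$ is normal, $Z$ is dense in $X$, and
${\rm div}(\omega)=0$.

Now let $\widehat\Sigma$ be a smooth refinement of $\Sigma$ on whose
cones all $\varphi_j$ are linear. The closure $\widehat X$ of $Z$ in
$\P_{\widehat\Sigma}$ is a resolution of $X$, transversal to the
orbits $O_\tau$. By adjunction, the discrepancy along the divisor of a
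ray generator $\nu$ is $\varphi(\nu)-1\ge0$. So $X$ is Calabi-Yau.

Put $Z_\nu=\{f_1^\nu=\dots=f_r^\nu=0\}\subset\mathbb T$. For $\nu$ in
the relative interior of $\tau\in\widehat\Sigma$ we have
$E(Z_\nu)=(L-1)^{\dim\tau}E(\widehat X\cap O_\tau)$. Expanding the
denominators in the definition of $E_{\rm str}$ into geometric series,
we obtain
\[ E_{\rm str}(X)=\sum_{\nu\in N}L^{-\varphi(\nu)}E(Z_\nu). \]
The lattice points of $K_A^\vee$ are
$\eta=(\nu,\varphi_1(\nu)+\kappa_1,\dots,\varphi_r(\nu)+\kappa_r)$
with $\kappa\in\Z^r_{\ge0}$, and
$W_{\eta^\perp}=\sum_{\kappa_j=0}p_jf_j^\nu$. By Lemma \ref{elim}, the
terms of \eqref{series} with a given $\nu$ add up to
$L^{r-\varphi(\nu)}E(Z_\nu)$.
\end{proof}

\section{Critical subsets}

Let $(A,B)$ be an $IP$-pair. From now on $W$ has general coefficients.

For a nonempty finite set $P$ of vectors let $\Lambda(P)$ be the span
of the differences of its elements. A family $(P_j)$ of such sets is
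{\em independent} if $\dim\sum_{j\in J}\Lambda(P_j)\ge|J|$ for all $J$.
By Rado's theorem \cite{Rad42}, this holds exactly when one can choose
linearly independent vectors $\xi_j\in\Lambda(P_j)$. We need the
following well-known fact.

\begin{lemma}\label{zeros}
General Laurent polynomials $w_j$ with supports $P_j$ have a common
zero in the torus if and only if the family $(P_j)$ is independent.
\end{lemma}

\begin{proof}
The variety of pairs (coefficients, common zero) is a vector bundle
over the torus. It dominates the space of coefficients if and only if
the projection is submersive at some point, that is, if and only if
the $dw_j$ are linearly independent at some point. At a zero of $w_j$,
the differential $dw_j$ in logarithmic coordinates lies in
$\Lambda(P_j)\otimes\C$, and every vector of this space occurs.
\end{proof}

\begin{dfn}
For $R\subseteq B$ and $b\in R$ put
\[ A_b(R):=\{a\in A:\ \la a,b\ra=1,\ \la a,b'\ra=0\ \
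\forall\, b'\in R\setminus\{b\}\}. \]
These sets are pairwise disjoint. We call $R$ {\em critical} if
$A\cap R^\perp=\emptyset$ and the nonempty sets $A_b(R)$ form an
independent (possibly empty) family. Critical subsets $S\subseteq A$
are defined in the same way by means of sets $B_s(S)$.
\end{dfn}

The next lemma is a form of the criterion in
\cite[Theorem 3.6]{ACG19}.

\begin{lemma}\label{crit}
Let $b_1,\dots,b_n\in\oN$ be linearly independent, and let
$R=\{b_1,\dots,b_k\}\subseteq B$. The function
$W(z)=\sum_a c_a\prod_i z_i^{\la a,b_i\ra}$ on
$\C^k\times(\C^*)^{n-k}$ has a critical point on
$\{0\}\times(\C^*)^{n-k}$ if and only if $R$ is critical.
\end{lemma}

\begin{proof}
The restriction of $W$ to this stratum is $W_{R^\perp}$. If
$A\cap R^\perp\neq\emptyset$, it has no critical point by
non-degeneracy. Otherwise it is zero, and for $i\le k$ the restriction
of $\partial W/\partial z_i$ is $W_{A_{b_i}(R)}/z_i$. Now apply Lemma
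\ref{zeros}.
\end{proof}

\begin{dfn}
A {\em $B$-fan} is a simplicial complex $\cT$ of subsets of $B$ which
the projection to $\oN_\R/\R\beta$ identifies with a complete
simplicial fan.
\end{dfn}

Given a $B$-fan, each $\eta\in\oN_\R$ has a unique expression
\begin{equation}\label{dec}
\eta=\sum_{b\in R}\lambda_b\,b-\lambda\beta,\qquad
R\in\cT,\quad\lambda_b>0,\quad\lambda\in\R.
\end{equation}
We call $R$ the {\em support} of $\eta$ and put $\lambda_b=0$ for
$b\notin R$. Then $\lambda_b$ and $\lambda$ are continuous functions
of $\eta$. Every triangulation of the boundary of $\conv(B)$ with
vertices in $B$ is a $B$-fan. The members of a general $B$-fan need
not lie in the boundary of $K_B$; this is what lets us dispense with
nef conditions.

\begin{prop}\label{transfer}
Suppose that some $B$-fan $\cT$ has no critical member. Then no
linearly independent subset $S\subseteq A$ contained in a proper face
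of $K_A$ is critical.
\end{prop}

\begin{proof}
Suppose that such an $S$ is critical. Consider the nonempty polytope
\[ Q:=\{\eta\in K_A^\vee\cap S^\perp:\ \la\alpha,\eta\ra=1\}. \]
Write $B_s=B_s(S)$ and $S_1=\{s\in S: B_s\ne\emptyset\}$. Choose
points $\bar b_s\in\conv(B_s)$, $s\in S_1$, such that the vectors
$\bar b_s-b_s$ are linearly independent for every choice of elements
$b_s\in B_s$. This is possible: by independence of the $B_s$, each of
the finitely many choices imposes a nonempty Zariski open condition on
the product of the affine hulls. For $b\in B_s$ put
$\xi_b:=\bar b_s-b$. These vectors are orthogonal to $S$ and to
$\alpha$.

Let $\eta\in Q$. Pairing \eqref{dec} with $s\in S$ gives
\begin{equation}\label{ons}
\lambda=\sum_{b}\lambda_b\la s,b\ra\qquad(s\in S).
\end{equation}
Every $b\in B$ has $\la s,b\ra\ge1$ for some $s\in S$. Hence
$\lambda_b\le\lambda$ for all $b$, and $\lambda>0$ since $\eta\ne0$.
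Put
\[ P(\eta):=\Big\{b\in\bigcup_{s}B_s:\
\lambda_b(\eta)=\lambda(\eta)\Big\}. \]
By \eqref{ons}, this set contains at most one element of each $B_s$.
So the vectors $\xi_b$, $b\in P(\eta)$, are linearly independent.

\smallskip
{\em Claim. For each $\eta\in Q$ there is a combination $\xi$ of the
$\xi_b$, $b\in P(\eta)$, with nonnegative coefficients, not all zero,
such that $\eta+t\xi\in Q$ for small $t>0$.}
\smallskip

Let $R$ be the support of $\eta$, and write $A_b=A_b(R)$. Since
$\lambda>0$ and $\eta\in K_A^\vee$, we have $A\cap R^\perp=\emptyset$.
As $R$ is not critical, there is a subset $J\subseteq R$ with
\begin{equation}\label{dep}
A_b\ne\emptyset\quad(b\in J),\qquad
\dim\sum_{b\in J}\Lambda(A_b)<|J|.
\end{equation}
The span $U$ of $\bigcup_{b\in J}A_b$ therefore has dimension at most
$2|J|-1$.

For $b\in J$ and $a\in A_b$ we have
$0\le\la a,\eta\ra=\lambda_b-\lambda\le0$. So $\lambda_b=\lambda$ and
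$A_b\subseteq\eta^\perp$. Conversely, let $a\in A\cap\eta^\perp$ have
$\la a,b\ra>0$. Then $\sum_{b'\in R}\lambda_{b'}\la a,b'\ra=\lambda_b$
forces $a\in A_b$. Thus
\begin{equation}\label{ind}
\text{on $A\cap\eta^\perp$, each $b\in J$ is the indicator function of
$A_b$.}
\end{equation}
Since $S\subseteq\eta^\perp$ and $b\notin S^\perp$, the set
$S\cap A_b$ is nonempty for every $b\in J$. Let $J_1$ be the set of
those $b\in J$ for which it consists of one element $s$. Such a $b$
belongs to $B_s$, so $J_1\subseteq P(\eta)$.

The linearly independent set $S\cap U$ has at least $2|J|-|J_1|$
elements. So the linear forms on $U$ vanishing on it form a space of
dimension at most $|J_1|-1$. Hence there is a nontrivial relation
\[ \sum_{b\in J_1}\epsilon_b\,\xi_b|_U=0. \]
We may assume that $J_+=\{b:\epsilon_b>0\}$ is nonempty. Put
$\xi=\sum_{b\in J_+}\epsilon_b\xi_b$.

Let $a\in A\cap\eta^\perp$. If $b\in J_1$ and $a\notin A_b$, then
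$\la a,\xi_b\ra=\la a,\bar b_s\ra\ge0$ by \eqref{ind}. So
$\la a,\xi\ra\ge0$ if $a$ lies in no $A_b$ with $b\in J_+$. Otherwise
$a\in U$, and $a$ lies in no $A_b$ with $b\in J_1\setminus J_+$. In
this case
\[ \la a,\xi\ra=\sum_{b\in J_1\setminus J_+}|\epsilon_b|\,
\la a,\xi_b\ra\ge0. \]
Therefore $\eta+t\xi\in K_A^\vee$ for small $t>0$. As $\xi$ is
orthogonal to $S$ and $\alpha$, the claim follows.

\smallskip
We finish with the fixed point argument familiar from variational
inequalities. Fix a Euclidean product on $\oN_\R$. For each
$\eta\in Q$, linear independence provides a vector having positive
product with all $\xi_b$, $b\in P(\eta)$. We have
$P(\eta')\subseteq P(\eta)$ for $\eta'$ near $\eta$. So a partition of
unity yields a continuous map $\zeta:Q\to\oN_\R$ with
$\zeta(\eta)\cdot\xi_b>0$ for all $b\in P(\eta)$. By Brouwer's
theorem, the map sending $\eta$ to the point of $Q$ nearest to
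$\eta+\zeta(\eta)$ has a fixed point $\eta$. It satisfies
$\zeta(\eta)\cdot(\eta'-\eta)\le0$ for all $\eta'\in Q$. Taking
$\eta'=\eta+t\xi$, we get a contradiction.
\end{proof}

\begin{coro}\label{both}
If some $B$-fan has no critical member, then no triangulation of the
boundary of $\conv(A)$ or $\conv(B)$, with vertices in $A$ or $B$
respectively, has a critical member.
\end{coro}

\begin{proof}
For $A$ this is Proposition \ref{transfer}. A triangulation of the
boundary of $\conv(A)$ is an $A$-fan, so we may apply the proposition
again with $A$ and $B$ interchanged.
\end{proof}

\begin{rem}
In \cite[Example 6.7]{ACG19} the dual of a quasi-smooth family is not
quasi-smooth. The singular point exhibited there belongs to a
non-simplicial cone, so there is no conflict with Proposition
\ref{transfer}.
\end{rem}

\section{The sum over regular faces}

\begin{theorem}\label{cones}
Let $(A,B)$ be an $IP$-pair such that some $B$-fan has no critical
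member. Then
\begin{equation}\label{regular}
\cE_A(xy,x/y)=x^n\sum_{(F,G)\ {\rm regular}}
(-1)^{\dim F}\Vol(F;y)\Vol(G;x),
\end{equation}
and $\cE_B(u,v)=(-u)^n\cE_A(u^{-1},v)$.
\end{theorem}

For the proof we fix a coherent triangulation $\cT$ of the boundary of
$\conv(B)$ with vertices in $B$. By Corollary \ref{both}, it has no
critical member. For $G\preceq K_B$ put $F=K_A\cap G^\perp$ and
\begin{equation}\label{eps}
\varepsilon(G):=(L-1)^{-\dim G}\,[\oT,W_{G^\perp}]
=(L-1)^{n-\dim F-\dim G}\,e(F).
\end{equation}

\begin{prop}\label{local}
The lattice points outside $K_B$ contribute zero to \eqref{series}.
Consequently $\cE_A=\sum_{G\preceq K_B}h(G;L)\,\varepsilon(G)$.
\end{prop}

\begin{proof}
For our $\cT$, a point \eqref{dec} lies outside $K_B$ exactly when
$\lambda>0$. Fix $R\in\cT$. Let $\Omega$ be the set of lattice points
of $K_A^\vee$ with support $R$ and $\lambda>0$, and suppose that it is
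nonempty. Then $A\cap R^\perp=\emptyset$, so we can fix $J\subseteq R$
satisfying \eqref{dep}. Choose $a_b\in A_b$ for $b\in J$.

For $\eta\in\Omega$ and $b\in J$, the number
$\kappa_b=\lambda_b-\lambda=\la a_b,\eta\ra$ is a nonnegative integer.
The lattice point $\eta_0=\eta-\sum_{b\in J}\kappa_bb$ has support $R$
and the same $\lambda$, and $\lambda_b(\eta_0)=\lambda$ for $b\in J$.
If $a\in A\cap J^\perp$, then $\la a,\eta_0\ra=\la a,\eta\ra\ge0$. For
any other $a\in A$ we have $\la a,\eta_0\ra\ge\lambda-\lambda=0$, with
equality exactly when $a\in\bigcup_{b\in J}A_b$. So $\eta_0\in\Omega$,
and $\Omega$ is the disjoint union of the sets
$\eta_0+\sum_{b\in J}\Z_{\ge0}b$. On such a set
\[ W_{\eta^\perp}=w_0+\sum_{b\in J:\,\kappa_b=0}W_{A_b},\qquad
w_0:=W_{\eta_0^\perp\cap J^\perp}. \]
We have $\oM=(\oM\cap J^\perp)\oplus\bigoplus_{b\in J}\Z a_b$. Thus
$\oT=U\times(\C^*)^J$, with coordinates $p_b={\bf t}^{a_b}$ on the
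second factor. Here $W_{A_b}=p_bw_b$, and $w_0$, $w_b$ are functions
on the torus $U$. By \eqref{dep} and Lemma \ref{zeros}, the $w_b$,
$b\in J$, have no common zero. So by Lemma \ref{elim} each of our sets
contributes zero.

The formula for $\cE_A$ now follows from \eqref{rec}, applied to the
faces of $K_B$.
\end{proof}

Using \eqref{hl}, we rewrite this formula as
\begin{equation}\label{PG}
\cE_A=\sum_{G\preceq K_B}\ell(G;L)\,P_G(u,v),\qquad
P_G:=\sum_{G\preceq G'\preceq K_B}g(G,G';L)\,\varepsilon(G').
\end{equation}
We study $P_G$ by intersection cohomology, following the method of
\cite{DL91,BB96}. In contrast to those papers, our hypersurface may
contain torus orbits.

Let $\P={\rm Proj}\,\C[K_B^\vee\cap\oM]$. Its fan consists of the
images of the proper faces $G\prec K_B$ in $\oN_\R/\R\beta$, and the
orbit $O_G$ has dimension $n-1-\dim G$. A power $W^m$ defines an ample
Cartier divisor $i:D\hookrightarrow\P$. Since $W_{G^\perp}$ is zero or
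homogeneous of degree one, we have
\begin{equation}\label{epsD}
\varepsilon(G)=L\cdot E(D\cap O_G)-E(O_G)\quad(G\ne K_B),\qquad
\varepsilon(K_B)=1.
\end{equation}
Let $\cI_G$ be the intersection complex of $\overline{O}_G$, placed so
that it is $\Q$ in degree $0$ on $O_G$. It is a pure complex of mixed
Hodge modules of weight $0$ \cite{Sai90}. We use the following known
facts.

\smallskip
(T1) \cite{Fie91,DL91,BB96} On $O_{G'}$, where $G\preceq G'\prec K_B$,
the odd cohomology sheaves of $\cI_G$ vanish. The one in degree $2j$
is a sum of copies of the constant sheaf $\Q(-j)$, their number being
the coefficient of $t^j$ in $g(G,G';t)$. The odd cohomology of
$\cI_G$ on $\P$ vanishes, and $H^{2j}(\P,\cI_G)$ has type $(j,j)$. Its
dimensions $h_j$ satisfy
\[ g(G,K_B;t)=\sum_{2j<n-\dim G}(h_j-h_{j-1})\,t^j. \]

(T2) \cite{dCMM18} Let $\pi$ be a proper surjective toric morphism
with connected fibres and simplicial source. Then $R\pi_*\Q$ is a
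direct sum of even shifts of intersection complexes of orbit closures,
placed as above. The cohomology of each fibre is pure and of
Hodge-Tate type.

\begin{prop}\label{pure}
If $\ell(G;t)\ne0$, then $P_G(u,v)$ is homogeneous of degree
$n-\dim G$.
\end{prop}

\begin{proof}
Since $P_{K_B}=1$, we consider only proper faces. For a complex $\cF$
of mixed Hodge modules on $\P$, cup product with the class of $D$
gives the Gysin morphism
\[ i^*\cF(-1)[-2]\longrightarrow i^!\cF. \]
It is natural in $\cF$ and compatible with proper direct images. Call
$\cF$ {\em transversal} if this morphism is an isomorphism. The
property depends only on the underlying constructible complex, and it
passes to direct summands.

\smallskip
{\em Step 1: some transversal complexes.}
Let $\pi:\widehat\P\to\P$ be the toric morphism defined by $\cT$, and
let $V_R\subseteq\widehat\P$ be the orbit closure of $R\in\cT$. Put
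\[ \Bx(R):=\Big\{\sum_{b\in R}\theta_b\,b\in\oN:\ 0<\theta_b<1\Big\},
\qquad\Bx(\emptyset)=\{0\}. \]
We show that $R\pi_*\Q_{V_R}$ is transversal if $\Bx(R)\ne\emptyset$.

Let $R'\supseteq R$ be maximal in $\cT$. In the coordinates given by
$R'\cup\{\beta\}$ we have $W=z_\beta f$. Here $f$ is a polynomial on
the orbifold chart $\C^{R'}$ of $\widehat\P$, and $\pi^*D$ has the
equation $f^m=0$. By Lemma \ref{crit}, applied to all subsets of $R'$,
the function $f$ and its differential have no common zero.

All sets $A_b(R)$ are empty, because an element of $A_b(R)$ would have
the non-integral pairing $\theta_b$ with a point of $\Bx(R)$. So the
derivatives $\partial f/\partial z_b$, $b\in R$, vanish on the
subspace $\{z_b=0,\ b\in R\}$. Hence $f$ cuts out a smooth (possibly
empty) divisor on this subspace, and the Gysin morphism of its
constant sheaf is an isomorphism. Locally $V_R$ is a quotient of this
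subspace by a finite group, so the same holds for $\Q_{V_R}$. It
remains to apply $R\pi_*$.

\smallskip
{\em Step 2: $\cI_G$ is transversal if $\ell(G;t)\neq 0$.}
Each map $V_R\to\pi(V_R)$ is induced by a surjection of lattices, so
it has connected fibres. By (T2) we can write
\[ \bigoplus_{R\in\cT}\ \bigoplus_{\gamma\in\Bx(R)}
R\pi_*\Q_{V_R}[-2\deg\gamma]\ \cong\
\bigoplus_{G\prec K_B}\bigoplus_j\cI_G[-2j]^{\oplus s_{G,j}}. \]
Put $s_G(t)=\sum_j s_{G,j}t^j$, and compare the stalks at a point of
$O_{G'}$. The fibre of $V_R$ over this point is a disjoint union of
tori of dimensions $\dim G'-|R'|$. There is one torus for each
$R'\in\cT$ such that $R'\supseteq R$ and $G'$ is the smallest face
containing $R'$. By (T2), this decomposition determines the Betti
numbers of the fibre. Moreover,
\[ \sum_{R\subseteq R'}\sum_{\gamma\in\Bx(R)}t^{\deg\gamma}
=h(\R_{\ge0}R';t), \]
where $\R_{\ge0}R'$ is the cone spanned by $R'$. Together with (T1),
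this gives
\[ \sum_{G\preceq G'}s_G(t)\,g(G,G';t)
=\sum_{R'}h(\R_{\ge0}R';t)\,(t-1)^{\dim G'-|R'|}=h(G';t). \]
The last equality holds by \eqref{rec}, since the relative interiors
of these cones partition the relative interior of $G'$. Now \eqref{hl}
shows that $s_G(t)=\ell(G;t)$. So if $\ell(G;t)\neq0$, a shift of
$\cI_G$ is a direct summand of a transversal complex.

\smallskip
{\em Step 3: the Lefschetz argument.}
Put $k=n-\dim G$ and $\cI=\cI_G$. For a Hodge structure $H$ write
$E(H)=\sum h^{p,q}(H)u^pv^q$. By \eqref{epsD}, (T1) and additivity,
\[ P_G=g(G,K_B;L)+\sum_j(-1)^j
\Big(E\big(H^{j-2}(D,\cI)(-1)\big)-E\big(H^j(\P,\cI)\big)\Big). \]
By Step 2, $H^{j-2}(D,\cI)(-1)\cong H^j_D(\P,\cI)$. The left side has
weights $\le j$ and the right side has weights $\ge j$. So both are
pure of weight $j$.

The variety $\P\setminus D$ is affine and $\cI[k-1]$ is perverse. By
Artin's vanishing theorem, $H^j(\P\setminus D,\cI)=0$ for $j>k-1$, and
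$H^j_c(\P\setminus D,\cI)=0$ for $j<k-1$. For $j>k$ we get
$H^j_D(\P,\cI)\cong H^j(\P,\cI)$, so the $j$-th term of the sum
vanishes. For $j<k$ we get $H^{j-2}(D,\cI)\cong H^{j-2}(\P,\cI)$, so
by (T1) these terms add up to $-g(G,K_B;L)$. Only the term $j=k$
remains, and it is homogeneous of degree $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
Put $u=xy$ and $v=x/y$, so that $L=x^2$. By \eqref{PG} and Proposition
\ref{pure},
\[ \cE_A(xy,x/y)=\sum_G\ell(G;x^2)\,x^{n-\dim G}P_G(y,1/y)
=x^n\sum_{G'}\Vol(G';x)\,\varepsilon(G')|_{u=y,\,v=1/y}. \]
By \eqref{eps} and \eqref{sym}, the last factor is
$(-1)^{\dim F}\Vol(F;y)$ if $G'$ belongs to a regular pair $(F,G')$,
and it is zero otherwise. This proves \eqref{regular}.

By Corollary \ref{both}, the pair $(B,A)$ also satisfies the
hypothesis. Hence
\[ \cE_B(xy,x/y)=x^n\sum_{(F,G)\ {\rm regular}}
(-1)^{\dim G}\Vol(G;y)\Vol(F;x). \]
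Replacing $u$ by $u^{-1}$ amounts to replacing $(x,y)$ by $(1/y,1/x)$.
So \eqref{regular} and \eqref{sym} give
\[ (-u)^n\cE_A(u^{-1},v)=(-xy)^ny^{-n}\sum_{(F,G)\ {\rm regular}}
(-1)^{\dim F}\Vol(F;x)\Vol(G;y). \]
The two expressions agree because $\dim F+\dim G=n$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The polytope $\conv(\bigcup\Delta_j)$ contains
$\frac1r\sum\Delta_j$, so $0$ is in its interior. Each of its vertices
lies in some $\Delta_j$. It has negative pairing with some $v_i$; by
\eqref{data} this pairing is $-1$, so the vertex is primitive. Take a
projective simplicial complete fan $\Sigma^\vee$ in $M_\R$ with these
vertices as ray generators. Partition its rays according to the
polytopes $\Delta_j$ containing the generators. Then $\Sigma^\vee$
satisfies \eqref{data} and the $IP$-property, with $\Delta_j$ and
$\nabla_j$ interchanged. By Proposition \ref{CY}, the closure $X^\vee$
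of $Z^\vee$ in $\P_{\Sigma^\vee}$ is Calabi-Yau and
$E_{\rm str}(X^\vee)=L^{-r}\cE_B$. Now apply Proposition \ref{EA}.

(b), (c) Since $\P_\Sigma$ is complete, the coefficients for which $X$
is quasi-smooth form a Zariski open set. Over it we have a smooth
proper family of Deligne-Mumford stacks. The twisted sectors also form
smooth proper families, so $E_{\rm orb}(X)$ is constant. We may thus
assume that the coefficients are general. The proof of Proposition
\ref{CY} shows that the stack then has trivial stabilizers in
codimension one. By Yasuda's theorem \cite{Yas04}, its orbifold
$E$-polynomial equals the stringy $E$-function of the variety $X$.
Hence
\[ E_{\rm orb}(X)=E_{\rm str}(X)=L^{-r}\cE_A. \]

For $i\in I_j$ put $b_i=(v_i,e_j)\in B$. Consider the sets
\[ \{b_i: v_i\in\sigma\}\cup\{(0,e_j): j\in J\},\qquad
\sigma\in\Sigma,\quad J\subsetneq\{1,\dots,r\}. \]
They form a $B$-fan. Indeed, to obtain \eqref{dec} one first
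decomposes the $N_\R$-component of $\eta$ by means of $\Sigma$. The
remaining vector in $\R^r$ is then changed by the unique multiple of
$(1,\dots,1)$ that makes its least coordinate zero.

For a maximal cone $\sigma$, take the coordinates given by the $b_i$
with $v_i\in\sigma$ and by all $(0,e_j)$. In them
$W=\sum_jp_j\bar f_j$. At a critical point all $\bar f_j$ vanish and
$\sum_jp_j\,d\bar f_j=0$, so $p=0$ by quasi-smoothness. By Lemma
\ref{crit}, our $B$-fan has no critical member. Theorem \ref{cones},
with $n=d+r$, now gives (c), and
\begin{align*}
E_{\rm str}(X^\vee;u,v)
&=(uv)^{-r}(-u)^{d+r}(v/u)^r\,E_{\rm orb}(X;u^{-1},v)\\
&=(-u)^{d-r}E_{\rm orb}(X;u^{-1},v).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that the $IP$-property fails. Then some $\nu\ne0$ is
nonnegative on $\sum\Delta_j$, and hence on each $\Delta_j$. Write
$\nu=\sum_{i\in I'}\nu_iv_i$, where all $\nu_i>0$ and the $v_i$,
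$i\in I'$, span a cone of $\Sigma$. Put
\[ V=\{z_i=0,\ i\in I'\},\qquad \mu_j=\sum_{i\in I'\cap I_j}\nu_i,
\qquad J=\{j:\mu_j>0\}. \]
Give $z_i$ the weight $\nu_i$ for $i\in I'$, and the weight $0$
otherwise. Every monomial of $\bar f_j$ has weight at least $\mu_j$.
In particular, $\bar f_j$ vanishes on $V$ for $j\in J$.

We check that $X$ meets $V$. This is clear if $|J|=r$, which covers
case (i). In case (ii) all $|I_j|\ge2$. If $|J|<r$, then $V$ is a
weighted projective space of dimension at least
$2(r-|J|)-1\ge r-|J|$. So the remaining equations have a solution on
it.

At a point of $X\cap V$, the differentials $d\bar f_j$, $j\in J$, are
independent combinations of the $dz_i$, $i\in I'$. So there is an
injection $\iota:J\to I'$ with
$\partial\bar f_j/\partial z_{\iota(j)}\ne0$ at this point. This
implies $\nu_{\iota(j)}\ge\mu_j$. Since $\sum\mu_j=\sum\nu_i$, the map
$\iota$ is bijective. Hence near this point the equations
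$\bar f_j=0$, $j\in J$, define $V$. So a component of $X$ lies in a
toric divisor $D_i=\{z_i=0\}$.

In case (i), $X$ is connected because
$H^1(\P_\Sigma,\omega_{\P_\Sigma})=0$. Being quasi-smooth, it is then
a prime divisor, so $X=D_i$. This gives $\sum_{k\ne i}D_k\sim0$, which
is impossible on a complete variety.

In case (ii), the affine cone over $X$ is a complete intersection of
dimension $d+1-r\ge r\ge2$ and is smooth outside the origin. So it is
normal and irreducible. Therefore $z_i\in(\bar f_1,\dots,\bar f_r)$.
Then some $\bar f_j$ contains the monomial $z_i$, contrary to
$d_j\ne w_i$.
\end{proof}

\begin{rem}\label{strict}
Canonical singularities are rational, so
$h^{0,q}_{\rm str}=h^q(\cO)$. Theorem \ref{main}(b) and Poincar\'e
duality give $h^q(\cO_{X^\vee})=h^{d-r-q}(\cO_X)$. Hence, if $X$ is
irreducible with $h^q(\cO_X)=0$ for $0<q<d-r$, the same is true of
$X^\vee$. We do not know whether the mirror of a quasi-smooth complete
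intersection always has a Calabi-Yau model with only quotient
singularities. Proposition \ref{local} makes such a model unnecessary.
\end{rem}

\begin{exam}\label{ex35}
A general $X_{3,5}\subset\P(1,1,1,1,1,1,2)$ is a quasi-smooth fourfold
with one point of type $\frac12(1,1,1,1)$. Its orbifold Hodge numbers
are
\[ h^{1,1}=1,\qquad h^{2,1}=0,\qquad h^{3,1}=295,\qquad
h^{2,2}=1228, \]
and its orbifold Euler number is $1824$. Take the partition $3=1+1+1$,
$5=1+1+1+2$ and the standard choice of polytopes. The monomials of
highest degree in the variable of weight $2$ define a facet of
$\Delta_1+\Delta_2$. Its inner normal $\nu$ has
$\varphi_1(\nu)=\varphi_2(\nu)=1$. So $(\Delta_1,\Delta_2)$ is not a
nef partition, even in the generalized sense of \cite{ACG26}.
Nevertheless Theorem \ref{main} gives $h^{1,1}_{\rm str}(X^\vee)=295$
and $h^{3,1}_{\rm str}(X^\vee)=1$.

We can check the Euler number directly. By Proposition \ref{EA},
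\[ E_{\rm str}(X^\vee;1,1)=\sum_G(-1)^{\dim G}h(G;1)\,h(G^*;1). \]
The face $G=K_B$ contributes $8$. Every other $G^*$ is spanned by the
monomials in a nonempty set of the $z_i$ and a nonempty set of the
$p_j$. Grouping these faces by the number $1,\dots,7$ of variables
$z_i$, we obtain
\[ 8-\tfrac{13}2+0+\tfrac{825}2-3000+\tfrac{19845}2-16320
+\tfrac{21615}2=1824. \]
\end{exam}

The last three examples concern the hypotheses of Theorem
\ref{main}(b).

\begin{exam}\label{exqs}
The weight vector $(1,1,2,4,5)$ has the $IP$-property, but it admits
no quasi-smooth anticanonical hypersurface. Here
$E_{\rm str}(X^\vee;1,1)$ is not an integer \cite{BS20,Bat20}, so
\eqref{test} fails.
\end{exam}

\begin{exam}\label{exip}
Take the Hirzebruch surface with rays $(1,0)$, $(0,1)$, $(-1,2)$,
$(0,-1)$. Let $I_1$ consist of the first ray and $I_2$ of the others.
A general $X$ consists of two reduced points on a fibre of the ruling,
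so it is quasi-smooth. The $IP$-property fails, since both $\Delta_j$
lie in the upper half-plane. For the standard choice, the first
equation of $Z^\vee$ fixes $t_1$, and the second then has degrees from
$-1$ to $2$ in $t_2$. So $Z^\vee$ consists of three points. Products
with plane cubics give such examples in every dimension.
\end{exam}

\begin{exam}\label{expart}
Let $C\subset\P^2$ be the Fermat cubic, and let $\mu_3$ act on
$(\P^2)^3$ by scaling the first coordinate in each factor. Then
$C^3/\mu_3$ is a quasi-smooth Calabi-Yau complete intersection in the
toric variety $(\P^2)^3/\mu_3$. The degrees of its equations add up to
the anticanonical class, but they do not come from a partition. Its
crepant resolution is the classical rigid threefold with $h^{1,1}=36$
and $h^{2,1}=0$, which has no projective mirror.
\end{exam}

\end{document}
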